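\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,tcolorbox,hyperref}
\tcbset{colback=gray!10,colframe=black,boxrule=0.5pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ol}{\overline}
\newcommand{\Inter}{\textsc{Intersecting}}
\DeclareMathOperator{\mean}{mean}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Pen}{Pen}
\DeclareMathOperator{\Mid}{Mid}

\begin{document}

\title{\bf The Non-Adaptive Query Complexity of Testing\\ Intersecting Uniform Families and Union-Closed Families}
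\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the number of non-adaptive queries needed to test two basic properties of set families.

The first is intersectingness of $k$-uniform families over $[n]$. Haviv and Parnas gave efficient testers when $k/n$ is small or fixed, and asked for the query complexity in general. We prove that for every sufficiently small fixed $\eps$ and all $n>2k$, the non-adaptive query complexity is
\[ 2^{\widetilde{\Theta}(\min(d,\sqrt{n/d}))}, \qquad \text{where } d=n-2k. \]
Its maximum over $k$ is thus $2^{\widetilde{\Theta}(n^{1/3})}$. Testers with one-sided error cannot attain this bound.

The second is union-closedness of families of subsets of $[n]$. Chen, De, Li, Nadimpalli, and Servedio proved a lower bound of $n^{\Omega(\log(1/\eps))}$ and an upper bound of $n^{O(\sqrt{n\log(1/\eps)})}$. We close this gap with a one-sided error tester that makes $n^{O(\log(1/\eps))}$ queries. In particular, polynomially many queries suffice for every fixed $\eps$.
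\end{abstract}

\section{Introduction}

A family of sets is intersecting if it has no two disjoint members, and it is union-closed if it contains the union of any two of its members. Both notions are classical in extremal set theory, where the first goes back to the Erd\H{o}s--Ko--Rado theorem~\cite{EKR}. This paper asks how many membership queries are needed to tell a family with one of these properties from a family that is far from having it.

A randomized algorithm that performs this task with success probability at least $2/3$ is called a tester. It is non-adaptive if it fixes all of its queries in advance. Its error is one-sided if it never rejects a family that has the property, and two-sided otherwise.

Chen, De, Li, Nadimpalli, and Servedio~\cite{CDLNS} introduced both testing problems for families of arbitrary subsets of $[n]$. There, a family is $\eps$-far from a property if more than $\eps 2^n$ sets must be added or removed to obtain it. They showed that non-adaptive testing of intersectingness takes $2^{\Omega(n^{1/4})}$ queries even for constant $\eps$. For union-closedness, they gave a tester with $n^{O(\sqrt{n\log(1/\eps)})}$ queries and a non-adaptive lower bound of $n^{\Omega(\log(1/\eps))}$, and they asked to narrow the gap. For constant $\eps$, this is a gap between polynomial and exponential in $\sqrt n$.

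Haviv and Parnas~\cite{HP} studied intersectingness in its classical setting of uniform families. In their problem $\Inter_{n,k,\eps}$, the input is a family $\calF\subseteq\binom{[n]}{k}$, which is $\eps$-far from intersecting if more than $\eps\binom nk$ of its sets must be removed. They gave testers with nearly $1/\eps$ queries for $\eps\ge\Omega((k/n)^r)$ and fixed $r$. Using a theorem of Friedgut and Regev~\cite{FR}, they also showed that constantly many queries suffice when $\eps$ and $n/k$ are both fixed. They proved a lower bound of $\Omega(1/\eps)$ and posed the problem of determining the query complexity for general parameters. Their testers do not cover the range where $n>2k$ and $k/n$ tends to $1/2$, even for constant $\eps$.

\subsection{Our Contribution}

Our first result answers the question of Haviv and Parnas for non-adaptive testers and fixed $\eps$, for all uniformities at once. The notation $\widetilde\Theta$ hides a factor of $O(\ln^{3/2}n)$.

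\begin{theorem}[Intersectingness]\label{thm:main}
There exists $\eps_0>0$ such that for every fixed $\eps\in(0,\eps_0]$ and all positive integers $n$ and $k$ with $d=n-2k\geq 1$, the non-adaptive query complexity of $\Inter_{n,k,\eps}$ is
\[ 2^{\widetilde\Theta(\min(d,\sqrt{n/d}))}. \]
\end{theorem}

The problem therefore becomes harder as $d$ grows to about $n^{1/3}$, where it requires $2^{\widetilde\Theta(n^{1/3})}$ queries, and easier beyond that point. The main part of the theorem is the upper bound $2^{\widetilde O(\sqrt{n/d})}$. We prove it for tolerant testing, in the sense of Parnas, Ron, and Rubinfeld~\cite{PRR}: the tester distinguishes $\eps_1$-close families from $\eps_2$-far ones for any fixed $\eps_2>2\eps_1$ (see Theorem~\ref{thm:upper}).

This tester may reject without having seen two disjoint members of the family. The next result shows that this is unavoidable when $n^{1/3+\Omega(1)}\le d\le n^{1-\Omega(1)}$.

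\begin{theorem}[Lower Bound for One-Sided Error]\label{thm:onesided}
For $\eps\le\eps_0$ and $d=n-2k\ge1$, every non-adaptive one-sided error tester for $\Inter_{n,k,\eps}$ makes $2^{\Omega(\min(d,n/d))}$ queries.
\end{theorem}

Our last result closes the gap for union-closedness.

\begin{theorem}[Union-Closedness]\label{thm:UC}
For all $n\ge2$ and $\eps\in(0,\frac12]$, union-closedness of families of subsets of $[n]$ has a non-adaptive one-sided error tester with $n^{O(\log(1/\eps))}$ queries.
\end{theorem}

The lower bound of~\cite{CDLNS} holds for non-adaptive two-sided error testers whenever $2^{-n^{0.49}}\le\eps<c$, for an absolute constant $c>0$. Throughout this range, the non-adaptive query complexity is therefore $n^{\Theta(\log(1/\eps))}$.

\begin{table}[ht]
\centering
\begin{tabular}{cccc}
Property & Condition & Non-adaptive complexity & Result\\ \hline\hline
Intersecting, $k$-uniform & fixed $\eps$, $1\le d\le n^{1/3}$ & $2^{\widetilde\Theta(d)}$ & Theorem~\ref{thm:main}\\[1ex]
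 & fixed $\eps$, $d\ge n^{1/3}$ & $2^{\widetilde\Theta(\sqrt{n/d})}$ & Theorem~\ref{thm:main}\\[1ex]
Union-closed & $\eps\ge2^{-n^{0.49}}$ & $n^{\Theta(\log(1/\eps))}$ & Theorem~\ref{thm:UC} and~\cite{CDLNS}
\end{tabular}
\caption{Query complexities for sufficiently small $\eps$, where $d=n-2k$.}
\end{table}

Two questions remain open. The lower bounds above do not apply to adaptive testers, and we do not determine the optimal dependence on $\eps$ in Theorem~\ref{thm:main}.

\subsection{Proof Techniques}

We begin with the upper bound of Theorem~\ref{thm:main}. A family is intersecting exactly when some monotone function $h$ with $h(x)+h([n]\setminus x)=1$ equals $1$ on all of its members. We relax this to a convex minimization problem, whose objective is a sum of local terms over the levels between $k$ and $n-k$. One value of the $T$th iterate of a gradient method for such an objective can be computed with $n^{O(T)}$ non-adaptive queries. The goal is thus to make about $\sqrt{n/d}$ iterations suffice.

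Two requirements pull against each other. The penalty for violating monotonicity must be strong enough that far families have a large minimum. It must also be weak enough that gradient descent can take long steps. We meet the first requirement through a routing lemma. It says that a matching between levels $k$ and $n-k$ can be routed by a flow of bounded density that splits nearly evenly among the outgoing edges of a vertex, both in mean square. For the second, we precondition the descent by an operator composed of random walks. This operator acts over long distances, yet it can be applied by sampling at polynomial cost. In the norm that it defines, a nearly optimal solution has squared length $\widetilde O(n/d)$, and accelerated descent needs only the square root of this many steps.

The tester of Theorem~\ref{thm:UC} checks union-closedness among the subsets of a random set that miss $O(\log(1/\eps))$ of its elements. Suppose that these checks almost never fail. A counting argument shows that a typical member $x$ can be extended to a larger member using elements of any given set of about $\log(1/\eps)$ new elements. These extensions can be carried along an increasing path from $x$ on which the checks pass. As a result, every set on the path has a nearby member below it that contains $x$. Far-away members of the family can therefore be replaced by nearby ones, which the tester examines.

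\subsection{Related Work}

Our lower bounds adapt the constructions of Chen et al.~\cite{CDLNS,CDLNS2} to two levels of the hypercube. Those constructions combine Talagrand's random DNF~\cite{Tal} with the hidden action variables of Pallavoor, Raskhodnikova, and Waingarten~\cite{PRW}.

The density bound in our routing lemma is a mean-square analogue of the theorem of Lehman and Ron~\cite{LR} on disjoint chains. The lemma is proved using a sign inequality on two-dimensional faces. An inequality of this kind was used by Fei and Ferreira Pinto~\cite{FF} to prove a directed Poincar\'e inequality on the hypercube, following the continuous version in~\cite{Fer}.

The idea of simulating a few rounds of a local algorithm by queries is due to Parnas and Ron~\cite{PR}. Yoshida~\cite{Yos} recently evaluated gradient descent locally to test bounded-degree 2SAT. We use Nesterov's accelerated method~\cite{Nes} with multiplicative noise, a setting analyzed by Vaswani, Bach, and Schmidt~\cite{VBS}.

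\subsection{Outline}

Section~\ref{sec:prel} collects notation and tools. Section~\ref{sec:two} proves the upper bound of Theorem~\ref{thm:main}, and Section~\ref{sec:one} proves Theorem~\ref{thm:UC}. Section~\ref{sec:lower} proves the lower bound of Theorem~\ref{thm:main} together with Theorem~\ref{thm:onesided}. The last three sections can be read independently.

\section{Preliminaries}\label{sec:prel}

We denote subsets of $[n]$ mostly by lowercase letters, and write $\ol x=[n]\setminus x$ and $x+i=x\cup\{i\}$. An \emph{edge} is a pair $(x,x+i)$ with $i\notin x$. A \emph{path} is a sequence of sets in which every two consecutive sets form an edge. For a real $t$, put $t_+=\max(t,0)$.

\subsection{Set Families}

A function $h$ on sets is monotone if $h(x)\le h(y)$ whenever $x\subseteq y$. A family is an \emph{up-set} if its indicator function is monotone. We need the following result of Goldreich, Goldwasser, Lehman, Ron, and Samorodnitsky.

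\begin{theorem}[\cite{GGLRS}]\label{thm:edge}
Let $\calA\subseteq2^{[n]}$, and suppose that at most $s$ edges $(x,y)$ satisfy $x\in\calA$ and $y\notin\calA$. Then some up-set $\calU$ satisfies $|\calA\triangle\calU|\le2s$.
\end{theorem}

For $\calF\subseteq\binom{[n]}k$, let $\dist(\calF)\binom nk$ be the least number of sets whose removal makes $\calF$ intersecting. The family is $\eps$-close to intersecting if $\dist(\calF)\le\eps$, and $\eps$-far otherwise. The \emph{disjointness graph} of $\calF$ is the bipartite graph on two copies of $\calF$ in which disjoint sets are adjacent. Let $\nu(\calF)\binom nk$ be the size of a maximum matching in this graph.

\begin{lemma}\label{lem:konig}
Every $\calF\subseteq\binom{[n]}k$ satisfies $\dist(\calF)\le\nu(\calF)\le2\dist(\calF)$. Moreover, there exists a monotone $u^*:2^{[n]}\to[0,1]$ such that $u^*(x)+u^*(\ol x)=1$ for all $x$ and
\[ \sum_{x\in\calF}(1-u^*(x))\le\frac{\nu(\calF)}2\binom nk. \]
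\end{lemma}

\begin{proof}
By K\H{o}nig's theorem, the disjointness graph has a vertex cover $(\calC_1,\calC_2)$ of total size $\nu(\calF)\binom nk$. Removing $\calC_1\cup\calC_2$ makes $\calF$ intersecting. Conversely, two copies of a collection whose removal makes $\calF$ intersecting form a vertex cover. This proves both inequalities.

Let $\calU$ be the up-set generated by $\calF\setminus\calC_1$. Every $x\in\calF\setminus\calC_2$ has $\ol x\notin\calU$. Hence $u^*(x)=\frac12(1_\calU(x)+1-1_\calU(\ol x))$ has the required properties.
\end{proof}

\subsection{Accelerated Gradient Descent}\label{sec:AGD}

Let $V$ be a finite set with positive weights $\pi$. Equip $\R^V$ with the inner product $\langle u,v\rangle=\sum_x\pi(x)u(x)v(x)$ and its norm $\|\cdot\|$. Gradients and adjoints refer to this inner product.

For an integer $N$, call a self-adjoint operator $P$ an \emph{$N$-preconditioner} if its matrix has non-negative entries and row sums at most $N$, and $\langle v,Pv\rangle\ge\|v\|^2/N$ for all $v$. Put $\|v\|_*^2=\langle v,P^{-1}v\rangle$. A \emph{sample} of $P$ is the following sparse random matrix $\widehat P$. For each $x\in V$, draw $3N^4$ points independently, with probabilities proportional to the entries of row $x$. Then $(\widehat Pg)(x)$ is the sum of that row times the average of $g$ over the drawn points.

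Let $\Psi:\R^V\to\R$ be differentiable, and let $P_1,P_2,\ldots$ be independent samples of $P$. With $a_t=t/4$, $b_t=t(t+1)/8$, and $h_0=z_0=0$, define
\begin{equation}\label{eq:AGD}
y_t=\frac{b_{t-1}h_{t-1}+a_tz_{t-1}}{b_t},\qquad z_t=z_{t-1}-a_tP_t\nabla\Psi(y_t),\qquad h_t=\frac{b_{t-1}h_{t-1}+a_tz_t}{b_t}.
\end{equation}
The following is the standard guarantee for this method (cf.~\cite{Nes,VBS}). We include a proof of the form that we need.

\begin{lemma}\label{lem:AGD}
Let $P$ be an $N$-preconditioner. Suppose that $\Psi$ is convex and that for all $h,v\in\R^V$,
\begin{equation}\label{eq:smooth}
\Psi(h+v)\le\Psi(h)+\langle\nabla\Psi(h),v\rangle+\tfrac12\|v\|_*^2.
\end{equation}
Then $\E[\Psi(h_T)]\le\Psi(h^*)+4\|h^*\|_*^2/T^2$ for every $h^*\in\R^V$ and $T\ge1$.
\end{lemma}

\begin{proof}
Condition on the first $t-1$ steps, and put $g=\nabla\Psi(y_t)$ and $w=P_tg$. Then $\E[w]=Pg$, and $w(x)$ has variance at most $N\cdot(Pg^2)(x)/(3N^4)$. Since $\langle1,Pg^2\rangle=\langle P1,g^2\rangle\le N\|g\|^2$, we get
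\[ \E\|w-Pg\|_*^2\le N\cdot\E\|w-Pg\|^2\le\frac{\|g\|^2}{3N}\le\frac13\langle g,Pg\rangle. \]
Therefore $\E\|w\|_*^2\le\frac43\langle g,Pg\rangle$.

Note that $b_t=b_{t-1}+a_t$, $a_t^2\le b_t/2$, and $h_t=y_t-(a_t^2/b_t)w$. By~\eqref{eq:smooth}, by convexity, and by expanding the square, respectively,
\begin{align*}
b_t\Psi(h_t)&\le b_t\Psi(y_t)-a_t^2\langle g,w\rangle+\tfrac14a_t^2\|w\|_*^2,\\
b_t\Psi(y_t)&\le b_{t-1}\Psi(h_{t-1})+a_t\Psi(h^*)+a_t\langle g,z_{t-1}-h^*\rangle,\\
\tfrac12\|z_t-h^*\|_*^2&=\tfrac12\|z_{t-1}-h^*\|_*^2-a_t\langle P^{-1}w,z_{t-1}-h^*\rangle+\tfrac12a_t^2\|w\|_*^2.
\end{align*}
Adding these shows that the expectation of $b_t(\Psi(h_t)-\Psi(h^*))+\frac12\|z_t-h^*\|_*^2$ does not increase with $t$. It starts at $\frac12\|h^*\|_*^2$, and $b_T\ge T^2/8$.
\end{proof}

\section{Two-Sided Error Tester for Intersectingness}\label{sec:two}

This section is devoted to the following result.

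\begin{theorem}\label{thm:upper}
Let $d=n-2k\ge4$, and let $\eps_1,\eps_2\in[0,1)$ satisfy $\gamma=\eps_2-2\eps_1>0$. There exists a non-adaptive algorithm that distinguishes, with probability at least $2/3$, families $\calF\subseteq\binom{[n]}k$ that are $\eps_1$-close to intersecting from those that are $\eps_2$-far, using
\[ (n/\gamma)^{O(\gamma^{-3}\sqrt{n\ln n/d})} \]
queries.
\end{theorem}

A separate bound of $O(n^d/\eps)$ queries holds for every $d\geq 1$. Indeed, an $\eps$-far family has more than $\eps\binom nk$ disjoint pairs, and each $k$-set is disjoint from $\binom{n-k}{d}\le n^d$ others. It thus suffices to query $O(n^d/\eps)$ random disjoint pairs. This bound and Theorem~\ref{thm:upper} with $\eps_1=0$ give the upper bound of Theorem~\ref{thm:main}.

Fix a family $\calF$ with indicator function $f$, and put $\nu=\nu(\calF)\le1$. For $0\le j\le d$, let $L_j=\binom{[n]}{k+j}$, so that complementation maps $L_j$ onto $L_{d-j}$. We write $\E_j$ for the expectation over a uniform $x\in L_j$. \emph{Layer $j$} is the set of edges from $L_j$ to $L_{j+1}$. Put $D=\lfloor2d/3\rfloor$. For a vector $\xi$, let $\mean(\xi)$ and $\var(\xi)$ be the mean and variance of a uniformly chosen entry.

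\subsection{A Routing Lemma}

A \emph{flow} with \emph{density} $\rho:L_0\cup\dots\cup L_d\to\R$ is a non-negative function $\psi$ on the edges of layers $0,\ldots,d-1$ with the following property. The average of $\psi$ over the edges leaving $x$ is $\rho(x)$ for every $x\notin L_d$, and its average over the edges entering $x$ is $\rho(x)$ for every $x\notin L_0$. In particular, $\E_j[\rho]$ does not depend on $j$. We write $\psi_x=(\psi(x,x+i))_{i\notin x}$.

\begin{lemma}\label{lem:flow}
There exists a flow $\psi$ with density $\rho$ such that
\begin{enumerate}
\item $\rho\le f$ on $L_0$, $\E_0[\rho]=\nu$, and $\rho(\ol x)=\rho(x)$ for all $x$,
\item $\E_j[\rho^2]\le1$ for all $j$, and
\item $\sum_{j=0}^{D-1}(j+1)\cdot\E_j[\var(\psi_x)]\le4n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a maximum matching in the disjointness graph. For $x\in L_0$, let $\alpha(x)\in\{0,\frac12,1\}$ be half the number of matched copies of $x$. For each matched pair $(x,y)$, send a mass of $1/(2\binom nk)$ along a path from $x$ to $\ol y$, and the same mass along a path from $y$ to $\ol x$. Multiply the total mass on each edge by the size of its layer. This gives a flow whose density is $\alpha(x)$ both at $x$ and at $\ol x$, for every $x\in L_0$.

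Among all flows with these densities on $L_0\cup L_d$, let $\psi$ minimize the sum over the layers of the average of $\psi^2$. The minimizer is unique by strict convexity. It is therefore invariant under the reflection $(x,y)\mapsto(\ol y,\ol x)$, and Item~1 follows.

Apart from non-negativity, the constraints prescribe at each set the incoming average minus the outgoing average, where a missing average counts as $0$. Multiply this difference by $p(x)$, average within each level, and sum over the levels. The result is the sum over the layers of the average of $\psi(x,y)(p(y)-p(x))$. The Karush--Kuhn--Tucker conditions thus provide a function $p$ such that on every edge,
\[ \psi(x,y)=(p(y)-p(x))_+. \]
Let $1\le j\le d-1$ and $x\in L_{j-1}$, let $a,b\notin x$ be distinct, and put $z=x+a+b$. Then
\begin{equation}\label{eq:square}
\big(\psi(x,x+a)-\psi(x+b,z)\big)\cdot\big(\psi(x,x+b)-\psi(x+a,z)\big)\ge0.
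\end{equation}
Indeed, since $t\mapsto t_+$ is non-decreasing, each factor is zero or has the sign of $p(x+a)+p(x+b)-p(x)-p(z)$.

Put $r_j=\E_j[\rho^2]$, and average~\eqref{eq:square} over uniform $x,a,b$. Two random entries in distinct positions of a vector $\xi$ of length $m$ have expected product $\mean(\xi)^2-\var(\xi)/(m-1)$. Hence the product of the two edges leaving $x$ has average at most $r_{j-1}-\E_{j-1}[\var(\psi_x)]/n$. Likewise, the product of the two edges entering $z$ has average at most $r_{j+1}$. Each of the two other products consists of an edge entering a uniform set of $L_j$ and an independent edge leaving it, so its average is $r_j$. We obtain
\begin{equation}\label{eq:convex}
0\le\tfrac1n\cdot\E_{j-1}[\var(\psi_x)]\le r_{j-1}-2r_j+r_{j+1}.
\end{equation}
The sequence $r_j$ is thus convex, and $r_0=r_d\le1$ gives Item~2.

Finally, multiply~\eqref{eq:convex} by $\min(j,d-j)$ and sum over $j$. The right-hand side becomes $r_0+r_d-r_{\lfloor d/2\rfloor}-r_{\lceil d/2\rceil}\le2$. Since $\min(j,d-j)\ge j/2$ for $j\le D$, Item~3 follows.
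\end{proof}

\subsection{A Convex Relaxation}

Let $V=L_0\cup\dots\cup L_D$ and $V^+=L_0\cup\dots\cup L_d$. On each of them we use the inner product $\langle u,v\rangle=\sum_j\E_j[uv]$. Let $J=\{d-D,\ldots,D\}$. This set of levels is closed under $j\mapsto d-j$, and $|J|\ge(d-1)/3\ge d/4$.

For $h:V\to\R$ and $x\in L_j$ with $j<D$, put $\delta_xh=(h(x)-h(x+i))_{i\notin x}$. On vectors of this length, define a Euclidean norm by
\[ \|\xi\|_j^2=d\cdot\mean(\xi)^2+\frac n{j+1}\cdot\var(\xi). \]
We penalize violations of monotonicity and of the identity $h(x)+h(\ol x)=1$ by
\[ \Pen(h)=\sum_{j=0}^{D-1}\E_j\Big[\min_{\xi\ge\delta_xh}\|\xi\|_j^2\Big],\qquad \Mid(h)=\frac1{|J|}\sum_{j\in J}\E_j\big[(h(x)+h(\ol x)-1)^2\big]. \]
The inequality $\xi\ge\delta_xh$ is entrywise, so the minimum is the squared distance of $\delta_xh$ from the non-positive orthant.

Fix $\eta\in(0,1)$, and let $\ell(t)=\eta\ln(1+e^{t/\eta})$. This function is convex, with $t_+\le\ell(t)\le t_++\eta$, $0\le\ell'\le1$, and $\ell''\le1/\eta$. Our objective is
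\[ \Psi(h)=\E_0\big[f(x)\cdot\ell(1-h(x))\big]+\frac{\Pen(h)+\Mid(h)}\eta. \]
The next two lemmas show that its infimum is within $2\eta$ of $\nu/2$.

\begin{lemma}\label{lem:sound}
Every $h:V\to\R$ satisfies $\Psi(h)\ge\nu/2-2\eta$.
\end{lemma}

\begin{proof}
Take $\psi$ and $\rho$ from Lemma~\ref{lem:flow}. Let $x\in L_j$ with $j<D$, and let $\xi\ge\delta_xh$. We multiply vectors entrywise. By $\psi\ge0$ and the Cauchy--Schwarz inequality,
\begin{align*}
\mean(\psi_x\cdot\delta_xh)\le\mean(\psi_x\cdot\xi)&\le\rho(x)\mean(\xi)+\sqrt{\var(\psi_x)\var(\xi)}\\
&\le\Big(\frac{\rho(x)^2}d+\frac{j+1}n\var(\psi_x)\Big)^{1/2}\|\xi\|_j.
\end{align*}
The expectation of the left-hand side over $x\in L_j$ is $\E_j[\rho h]-\E_{j+1}[\rho h]$. Choose the optimal $\xi$ at every $x$, sum over the levels, and apply Cauchy--Schwarz again. By Items~2 and~3 of Lemma~\ref{lem:flow},
\[ \E_0[\rho h]-\E_j[\rho h]\le\sqrt{5\Pen(h)}\qquad\text{for every }j\le D. \]
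By the symmetry of $\rho$ and Item~2,
\[ \frac1{|J|}\sum_{j\in J}\E_j[\rho h]=\frac\nu2+\frac1{2|J|}\sum_{j\in J}\E_j\big[\rho(x)(h(x)+h(\ol x)-1)\big]\le\frac\nu2+\frac12\sqrt{\Mid(h)}. \]
Also, $\nu=\E_0[\rho]\le\E_0[f\cdot(1-h)_+]+\E_0[\rho h]$. These three inequalities give
\[ \frac\nu2\le\E_0[f\cdot(1-h)_+]+\sqrt{6(\Pen(h)+\Mid(h))}. \]
The lemma follows from $\sqrt{6s}\le s/\eta+2\eta$, which holds for all $s\ge0$.
\end{proof}

For $u:V^+\to\R$, let $U^su(x)$ be the average of $u$ over the supersets of $x$ with $s$ additional elements. Put $\tau=\lceil\eta^2d/8\rceil$, and note that $\tau\le d/3$. Define a smoothing operator $S:\R^{V^+}\to\R^V$ by
\[ Su=\frac1\tau\sum_{s=0}^{\tau-1}U^su. \]
We will use the following coupling. Given an edge $(x,x+i)$, order $\ol x$ at random. Add the first $s$ elements to $x$, and add the first $s$ elements other than $i$ to $x+i$. The resulting sets are uniform supersets of $x$ and of $x+i$, and they form an edge. By symmetry, a uniform edge of layer $j$ is mapped to a uniform edge of layer $j+s$.

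\begin{lemma}\label{lem:complete}
The function $u^*$ from Lemma~\ref{lem:konig} satisfies $\Psi(Su^*)\le\nu/2+2\eta$.
\end{lemma}

\begin{proof}
Put $h=Su^*$. Since $u^*$ is monotone, we have $u^*\le h\le1$, so the first term of $\Psi(h)$ is at most $\nu/2+\eta$. The coupling shows that $h$ is monotone, so $\Pen(h)=0$.

The quantity $h(x)+h(\ol x)-1=(h-u^*)(x)+(h-u^*)(\ol x)$ lies in $[0,1]$. The sequence $\E_j[u^*]$ is non-decreasing and lies in $[0,1]$, so $\sum_{j\in J}(\E_{j+s}[u^*]-\E_j[u^*])\le s$. Consequently,
\[ \Mid(h)\le\frac2{|J|}\sum_{j\in J}\E_j[h-u^*]\le\frac{8(\tau-1)}d\le\eta^2. \qedhere \]
\end{proof}

\subsection{The Tester}

It remains to choose a preconditioner under which $\Psi$ is smooth and $Su^*$ is short.

\begin{lemma}\label{lem:precond}
For $N=\lceil36n/\eta\rceil$, there exists an $N$-preconditioner $P$ on $V$, independent of $\calF$, such that $\Psi$ satisfies the assumptions of Lemma~\ref{lem:AGD} and $\|Su^*\|_*^2=O(\eta^{-5}\cdot n\ln n/d)$.
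\end{lemma}

\begin{proof}
In a Euclidean space, the squared distance from a closed convex set is convex and has a $2$-Lipschitz gradient. Hence $\Psi$ is convex and differentiable, and
\begin{equation}\label{eq:Q}
\Psi(h+v)\le\Psi(h)+\langle\nabla\Psi(h),v\rangle+Q(v)/\eta,
\end{equation}
where $Q$ is the non-negative quadratic form
\[ Q(v)=\E_0[v^2]+\sum_{j=0}^{D-1}\E_j\|\delta_xv\|_j^2+\frac1{|J|}\sum_{j\in J}\E_j\big[(v(x)+v(\ol x))^2\big]. \]
Since $\|\xi\|_j^2\le n\cdot\mean(\xi^2)$, we have the crude bound $Q(v)\le9n\|v\|^2$.

We next bound $Q(Su)$. Let $\calE(u)$ be the sum, over layers $0,\ldots,d-1$, of the average of $(u(x)-u(y))^2$ over the edges $(x,y)$ of the layer.
\begin{itemize}
\item By Jensen's inequality, $\E_j[(Su)^2]\le\|u\|^2/\tau$ for every $j\le D$. The first and last terms of $Q(Su)$ thus total at most $5\|u\|^2/\tau$.
\item The sum defining $\mean(\delta_xSu)$ telescopes to $(u(x)-U^\tau u(x))/\tau$. The means in the middle term thus contribute at most $4d\|u\|^2/\tau^2$.
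\item By the coupling and Jensen's inequality, $\E_j[\mean((\delta_xSu)^2)]\le\calE(u)/\tau$ for every $j<D$. Since $\sum_{j<D}n/(j+1)\le2n\ln n$, the variances contribute at most $2n\ln n\cdot\calE(u)/\tau$.
\end{itemize}
Therefore $Q(Su)\le\langle u,Mu\rangle$, where $M$ is the self-adjoint operator defined by
\[ \langle u,Mu\rangle=\frac{9d}{\tau^2}\|u\|^2+\frac{2n\ln n}\tau\calE(u). \]
We take
\[ P=\frac\eta4\Big(SM^{-1}S^*+\frac1{9n}I\Big). \]
The operator $M$ is $\frac{9d}{\tau^2}I$ plus a weighted graph Laplacian. So $M^{-1}$ has non-negative entries and row sums $\tau^2/(9d)\le n$. The adjoint of $U^s$ averages over subsets, so $S$ and $S^*$ have non-negative entries and row sums at most $1$. It follows that $P$ is an $N$-preconditioner.

Every surjective linear map $B$ satisfies $\langle v,(BB^*)^{-1}v\rangle=\min\{\|w\|^2: Bw=v\}$. In our case this gives
\[ \|v\|_*^2=\frac4\eta\cdot\min\big\{\langle u,Mu\rangle+9n\|v'\|^2 : v=Su+v'\big\}. \]
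Since $Q(Su+v')\le2Q(Su)+2Q(v')$, we get $Q(v)/\eta\le\frac12\|v\|_*^2$. Thus~\eqref{eq:Q} implies~\eqref{eq:smooth}.

Finally, $u^*$ is monotone with values in $[0,1]$, so $\|u^*\|^2\le d+1$ and $\calE(u^*)\le\E_d[u^*]-\E_0[u^*]\le1$. Using $\tau\ge\eta^2d/8$, we conclude that
\[ \|Su^*\|_*^2\le\frac4\eta\langle u^*,Mu^*\rangle=O\Big(\frac1{\eta^5}+\frac{n\ln n}{\eta^3d}\Big). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Set $\eta=\gamma/20$, and take $P$ from Lemma~\ref{lem:precond}. By that lemma, some $T=O(\eta^{-3}\sqrt{n\ln n/d})$, independent of $\calF$, satisfies $4\|Su^*\|_*^2/T^2\le\eta$. Consider the following tester.

\begin{tcolorbox}
Given membership queries to $\calF\subseteq\binom{[n]}k$:
\begin{enumerate}
\item Repeat the following $m$ times independently.
\begin{enumerate}
\item Draw samples $P_1,\ldots,P_T$ of $P$. They define a function $h_T$ by~\eqref{eq:AGD}.
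\item Draw a uniform $x_j\in L_j$ for each $j\le D$. Evaluate the formula for $\Psi(h_T)$, replacing each expectation $\E_j$ by the value at $x_j$. Compute the required values of $h_T$ recursively.
\end{enumerate}
\item Accept if and only if the average of the $m$ results is at most $\eps_1+5\eta$.
\end{enumerate}
\end{tcolorbox}

The value $\nabla\Psi(h)(x)$ is determined by the values of $h$ within Hamming distance $2$ of $x$ and at $\ol x$, together with $f(x)$ if $x\in L_0$. Each row of $P_t$ has at most $3N^4$ nonzero entries. Hence a value of $h_t$ or $z_t$ depends on $(n/\eta)^{O(1)}$ values of $h_{t-1}$, $z_{t-1}$, and $f$, whose positions are determined by $P_t$ alone. One repetition therefore makes $(n/\eta)^{O(T)}$ non-adaptive queries.

The sizes of consecutive levels differ by a factor of at most $n$, so $\|\nabla\Psi(h)\|_\infty\le(n/\eta)^{O(1)}(1+\|h\|_\infty)$. By induction on $t$, all iterates, and hence the result of each repetition, are bounded in absolute value by $(n/\eta)^{O(T)}$. The expectation of that result is $\E[\Psi(h_T)]$. By Chebyshev's inequality, for some $m=(n/\eta)^{O(T)}$, the average is within $\eta$ of $\E[\Psi(h_T)]$ with probability at least $2/3$. Assume that this happens.

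Lemmas~\ref{lem:sound} and~\ref{lem:complete}, together with Lemma~\ref{lem:AGD} for $h^*=Su^*$, give
\[ \nu/2-2\eta\le\E[\Psi(h_T)]\le\nu/2+3\eta. \]
If $\calF$ is $\eps_1$-close to intersecting, then $\nu/2\le\eps_1$ by Lemma~\ref{lem:konig}. The average is then at most $\eps_1+4\eta$, and the tester accepts. If $\calF$ is $\eps_2$-far, then $\nu/2>\eps_2/2=\eps_1+10\eta$. The average then exceeds $\eps_1+7\eta$, and the tester rejects.
\end{proof}

\section{One-Sided Error Tester for Union-Closedness}\label{sec:one}

Fix a family $\calF\subseteq2^{[n]}$ and an integer $K\ge1$. For $v\subseteq[n]$, let
\[ \calN(v)=\{y\subseteq v: |v\setminus y|\le2K\}. \]
Call $v$ \emph{good} if $\calF\cap\calN(v)$ is union-closed, and \emph{bad} otherwise. We derive Theorem~\ref{thm:UC} from the following local characterization.

\begin{theorem}\label{thm:local}
If at most $\beta2^n$ sets are bad, then some union-closed family $\calF^*$ satisfies
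\[ |\calF\triangle\calF^*|\le\big(2^{-K}+3n^2(n+1)^K\beta\big)\cdot2^n. \]
\end{theorem}

Let $\gap(v)$ be the minimum of $|v\setminus y|$ over the members $y\subseteq v$ of $\calF$, or $\infty$ if there are none. Let $I(v)$ be the union of the sets in $\calF\cap\calN(v)$. The definitions imply that
\begin{equation}\label{eq:I}
\text{if $v$ is good and $\gap(v)\le2K$, then $I(v)\in\calF$ and $|v\setminus I(v)|=\gap(v)$.}
\end{equation}
Call $v$ \emph{safe} if $v\cup s$ is good for every set $s$ of size at most $K$. Call a member $x\in\calF$ \emph{blocked} if there is a set $r\subseteq\ol x$ of size $K$ such that $x\cup s\notin\calF$ for every nonempty $s\subseteq r$. Our first lemma says that blocked members are rare.

\begin{lemma}\label{lem:blocked}
At most $2^{n-K}$ members of $\calF$ are both safe and blocked.
\end{lemma}

\begin{proof}
Let $x$ be safe and blocked by $r$, and let $s\subseteq r$. By~\eqref{eq:I}, the set $I(x\cup s)$ is a member of $\calF$. It lies between $x$ and $x\cup s$, so it equals $x$. Thus $x$ has at least $2^K$ preimages under $I$.
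\end{proof}

The second lemma says that a safe path from any other member stays close to the family.

\begin{lemma}\label{lem:path}
Let $x\in\calF$ be a member that is not blocked, and let $x=v_0,v_1,\ldots,v_m$ be a path of safe sets. Then $\gap(v_m)<K$ and $x\subseteq I(v_m)$.
\end{lemma}

\begin{proof}
We prove by induction on $j$ that
\begin{enumerate}
\item $x\cup s\subseteq I(v_j\cup s)$ for every $s$ with $|s|\le K$ and $x\cup s\in\calF$, and
\item $\gap(v_j)<K$.
\end{enumerate}
The lemma is the case $j=m$ and $s=\emptyset$. Both items hold for $j=0$. Assume that they hold for $j$.

Let $s$ be as in Item~1. The set $v_j\cup s$ is good, and its gap is at most $2K-1$. By~\eqref{eq:I}, the set $I(v_j\cup s)$ lies in $\calF\cap\calN(v_{j+1}\cup s)$. Hence $I(v_j\cup s)\subseteq I(v_{j+1}\cup s)$, which gives Item~1 for $j+1$.

For Item~2, we know that $\gap(v_{j+1})\le K$. Suppose that equality holds. Then $r=v_{j+1}\setminus I(v_{j+1})$ has size $K$, and it is disjoint from $x$ by Item~1 with $s=\emptyset$. Since $x$ is not blocked, some nonempty $s\subseteq r$ satisfies $x\cup s\in\calF$. Item~1 now gives $s\subseteq I(v_{j+1}\cup s)=I(v_{j+1})$, which contradicts $s\subseteq r$.
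\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $\calB$ be the family of sets that are not safe. Each of them is obtained from a bad set by removing at most $K$ elements, so $|\calB|\le(n+1)^K\beta2^n$. Let $\calF'$ consist of the safe members of $\calF$ that are not blocked. By Lemma~\ref{lem:blocked}, $|\calF\setminus\calF'|\le2^{n-K}+|\calB|$.

For $i\in[n]$, let $\calA_i$ be the family of endpoints of the paths of safe sets that start at a member of $\calF'$ containing $i$. Paths with a single set are allowed. Every edge that leaves $\calA_i$ ends in $\calB$. By Theorem~\ref{thm:edge}, there is an up-set $\calU_i$ with $|\calA_i\triangle\calU_i|\le2n|\calB|$. Define
\[ \calF^*=\{z\ne\emptyset: z\in\calU_i\text{ for all }i\in z\}\cup(\calF\cap\{\emptyset\}). \]
This family is union-closed, because each $\calU_i$ is an up-set.

Let $z$ be a nonempty set that lies in none of the families $\calA_i\triangle\calU_i$. If $z\in\calF'$, then $z\in\calA_i$ for all $i\in z$, so $z\in\calF^*$. Conversely, suppose that $z\in\calF^*$. Then $z\in\calA_i$ for all $i\in z$, so $z$ is safe. Lemma~\ref{lem:path} gives $\gap(z)<K$ and $i\in I(z)$ for all $i\in z$. By~\eqref{eq:I}, we get $z=I(z)\in\calF$. Altogether,
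\[ |\calF\triangle\calF^*|\le|\calF\setminus\calF'|+\sum_{i=1}^n|\calA_i\triangle\calU_i|\le2^{n-K}+(2n^2+1)|\calB|. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:UC}]
Put $K=\lceil\log_2(2/\eps)\rceil$ and $\beta=\eps/(6n^2(n+1)^K)$, and consider the following tester.
\begin{tcolorbox}
Given membership queries to $\calF\subseteq2^{[n]}$:
\begin{enumerate}
\item Draw $\lceil2/\beta\rceil$ independent uniform subsets of $[n]$.
\item For each drawn set $v$, query all the sets of $\calN(v)$.
\item Reject if and only if some drawn set is bad.
\end{enumerate}
\end{tcolorbox}
The tester is non-adaptive and makes $O(n^2(n+1)^{3K}/\eps)=n^{O(\log(1/\eps))}$ queries. Each $\calN(v)$ is union-closed, so a union-closed family has no bad sets and is always accepted. If $\calF$ is $\eps$-far from union-closed, then more than $\beta2^n$ sets are bad, by Theorem~\ref{thm:local}. The tester then rejects with probability at least $1-e^{-2}>2/3$.
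\end{proof}

\section{Lower Bounds}\label{sec:lower}

The following result completes the proof of Theorem~\ref{thm:main} and proves Theorem~\ref{thm:onesided}.

\begin{theorem}\label{thm:LB}
There exist constants $c,\eps_0>0$ such that the following holds whenever $d=n-2k\ge1$ and $\eps\le\eps_0$. Every non-adaptive tester for $\Inter_{n,k,\eps}$ makes at least $c\cdot2^{c\min(d,\sqrt{n/d})}$ queries. If its error is one-sided, then it makes at least $c\cdot2^{c\min(d,n/d)}$ queries.
\end{theorem}

Put $n'=n-2$ and $k'=k-1$. We call the subsets of $[n']$ of size $k'$ \emph{lower} sets, and those of size $k'+d=n'-k'$ \emph{upper} sets. A family $\calF_0$ of lower sets and a family $\calG_0$ of upper sets define the $k$-uniform family
\[ \calF=\{x\cup\{n-1\}:x\in\calF_0\}\cup\{([n']\setminus z)\cup\{n\}:z\in\calG_0\}. \]
The disjoint pairs in $\calF$ correspond to the pairs $(x,z)\in\calF_0\times\calG_0$ with $x\subseteq z$. A query to $\calF$ is either a query to $\calF_0$ or $\calG_0$, or has the fixed answer $0$.

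Let $t$ be a sufficiently large integer with $100t\le\min(d,n/d)$. Then $t^2\le n/10^4$ and $\frac13\le k'/n'\le\frac12$. Put $\mu=\lfloor t^2k'/n'\rfloor$. Given a set $A\subseteq[n']$ of size $t^2$, call a set $v$ \emph{light} if $|v\cap A|\le\mu-t$, and \emph{heavy} if $|v\cap A|\ge\mu+t$.

\begin{lemma}\label{lem:pairs}
There is an absolute constant $C\geq 1$ for which the following holds.
\begin{enumerate}
\item For every $A$, there is a distribution on pairs $x\subseteq z$ of a light lower set and a heavy upper set, under which each set appears with probability at most $C/\binom nk$.
\item Let $v,v'$ satisfy $|v\setminus v'|\le n'/(2t)$. For a uniform $A$, the probability that $v$ is heavy and $v'$ is light is at most $e^{-t/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $i$ uniformly from $\{\mu-2t,\ldots,\mu-t\}$, and then a uniform lower set $x$ with $|x\cap A|=i$. Obtain $z$ by adding $3t$ random new elements of $A$ and $d-3t$ random new elements outside $A$. Given $i$, the set $z$ is uniform among the upper sets with $|z\cap A|=i+3t$.

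For a uniform lower or upper set $v$, the variable $|v\cap A|$ is hypergeometric, with variance $\Theta(t^2)$ and mean in $[\mu,\mu+t]$. By Stirling's formula, it takes each integer value in $[\mu-2t,\mu+2t]$ with probability $\Omega(1/t)$. Item~1 follows, since $\binom{n'}{k'}=\Theta(\binom nk)$.

The event in Item~2 requires $|A\cap(v\setminus v')|\ge2t$. Its probability is therefore at most $\binom{t^2}{2t}(2t)^{-2t}\le(e/4)^{2t}\le e^{-t/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LB}]
Put $\theta=e^{-4}/16$ and $\eps_0=\theta/(4C)$. Every tester makes at least one query, so in both parts we may assume that the chosen $t$ is sufficiently large.

\medskip\noindent\emph{One-sided error.}
Take $t=\lfloor\min(d,n/d)/100\rfloor$ and a uniform $A$. Let $\calF_0$ consist of all light lower sets, and let $\calG_0$ consist of all heavy upper sets. By Item~1 of Lemma~\ref{lem:pairs}, $\dist(\calF)\ge1/C>\eps_0$. A one-sided error tester can reject only if it queries a pair $x\subseteq z$ from $\calF_0\times\calG_0$. Such a pair has $|z\setminus x|=d\le n'/(2t)$. By Item~2, a tester with $q$ non-adaptive queries rejects with probability at most $q^2e^{-t/2}$. Hence $q=\Omega(e^{t/4})$.

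\medskip\noindent\emph{Two-sided error.}
Take $t=\lfloor\min(d,\sqrt{n/d})/100\rfloor$, and put
\[ w=\lfloor n/d\rfloor,\qquad p=\Big(\frac{k'+d}{n'}\Big)^w,\qquad m=\Big\lfloor\frac1{2p}\Big\rfloor. \]
Then $w\ge2t^2$ and $\frac14\le mp\le\frac12$. Choose independently a uniform $A$, uniform bits $\sigma_1,\ldots,\sigma_m$, and sets $B_1,\ldots,B_m$, each formed by $w$ uniform draws from $[n']$ with replacement. A set lies in \emph{cell $i$} if it contains $B_i$ and no other $B_j$.

We define two distributions. In both, a set that is in no cell, or is neither light nor heavy, is a non-member. For the other sets of cell $i$, the rule is as follows.
\begin{itemize}
\item In the yes-distribution, a lower set is in $\calF_0$ if and only if $\sigma_i=0$, and an upper set is in $\calG_0$ if and only if $\sigma_i=1$.
\item In the no-distribution, the light sets follow the same rule, and the heavy sets follow it with $1-\sigma_i$ in place of $\sigma_i$.
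\end{itemize}
If $x\subseteq z$ and both lie in cells, then they lie in the same cell. Hence the yes-distribution always produces an intersecting family.

For the no-distribution, fix $A$ and a pair $x\subseteq z$ of a light lower set and a heavy upper set. A given $B_i$ is contained in $z$ with probability $p$, and in $x$ with probability $p(1+d/k')^{-w}\ge e^{-4}p$. So $x$ and $z$ lie in a common cell $i$ with $\sigma_i=0$ with probability at least $\frac12\cdot me^{-4}p\cdot(1-mp)\ge\theta$. In that case, $(x,z)\in\calF_0\times\calG_0$. By averaging, with probability at least $\theta/2$, the set $\calF_0\times\calG_0$ has measure at least $\theta/2$ under the distribution of Lemma~\ref{lem:pairs}. When this happens, $\dist(\calF)\ge\theta/(2C)>\eps_0$.

Now fix $q$ queries, and condition on $A$ and $B_1,\ldots,B_m$. Suppose that no cell contains both a heavy query and a light query. Flipping $\sigma_i$ in the cells with heavy queries then shows that the answers have the same law under both distributions.

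Consider two queries $v$ and $v'$. If $|v\setminus v'|\le n'/(2t)$, then $v$ is heavy and $v'$ is light with probability at most $e^{-t/2}$. Otherwise, $|v\cap v'|\le(k'+d)(1-\frac1{2t})$, so the two queries share a cell with probability at most $mp\cdot e^{-w/(2t)}\le e^{-t}$. Thus the laws of the answers are at total variation distance at most $q^2e^{-t/2}$.

Finally, a constant number of repetitions reduces the error of a tester to $\theta/8$. It then rejects with probability at most $\theta/8$ under the yes-distribution, and at least $\theta/4$ under the no-distribution. Its number of queries $q$ must therefore satisfy $q^2e^{-t/2}\ge\theta/8$, which gives $q=\Omega(e^{t/4})$.
\end{proof}

\end{document}
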